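# MONODROMY OF MODULAR PARAMETRIZATIONS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We prove that, for all but finitely many semistable optimal elliptic curves over $\mathbb{Q}$, the modular parametrization has alternating or symmetric monodromy group once it has been divided by the Atkin–Lehner involutions that fix it. We deduce the monodromy group of the parametrization itself up to a small index, and we show that almost all its rational fibres have large Galois group.

## 1. INTRODUCTION

Let $E_0$ be an optimal elliptic curve over $\mathbb{Q}$ of conductor $N$, and let $\varphi_0:X_0(N)\to E_0$ be its modular parametrization. As a branched covering, $\varphi_0$ has three basic invariants: its degree, its ramification and its monodromy group. When $N$ is squarefree there is one visible constraint on the last of these. The map $\varphi_0$ is invariant under a group $B_0$ of Atkin–Lehner involutions, and so it factors through $X_0(N)/B_0$.

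The problem treated here is whether there is any other constraint. The degree of $\varphi_0$ is studied in [Zag85] and [Wat04]. The study of its ramification begins in [MSD74] and is continued in [Del05], [Che16], [Bru16] and [CS18]. We know of no infinite family of curves for which the monodromy group has been determined. The closest results concern the curves through which $\varphi_0$ might factor. Automorphisms of $X_0(N)$ and of its full Atkin–Lehner quotient are treated in [KM88] and [BaG21]. In [GG03] for genus 2, and in [BGGP05] for each genus at least 2, it is proved that only finitely many curves are dominated by $X_1(N)$ through the new part of its jacobian. Morphisms from $X_0(p)$ to curves of genus at least 2 are investigated in [DO25].

In section 2 we define the reduced parametrization $X_0(N)/B_0\to E_0$ and observe that its degree $d$ is much larger than the genus of its source. In section 3 we bound the action on differentials of the components of its fibre square. This bound is used in section 4 to rule out intermediate curves, and in section 5 to reduce the possible groups to three families. Two of these families are excluded in section 6 by a $p$-adic argument. We obtain that, for all but finitely many semistable $E_0$, the reduced parametrization has monodromy group $A_d$ or $S_d$ (Theorem 6.3). We do not decide between these two groups, and we do not list the exceptions. Section 7 gives two consequences.

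## 2. Reduced parametrizations

From now on $N$ is squarefree. "$N$ large" means that $N$ exceeds an absolute constant, and all implied constants are absolute. We write $f$ for the newform of $E_0$, $\Delta$ for its minimal discriminant and $g_0$ for the genus of $X_0(N)$. We normalize $\varphi_0(\infty)=0$. Optimality means that $\varphi_0$ is surjective on fundamental groups. Monodromy groups are taken over $\mathbb{C}$, and all the curves that occur are defined over $\overline{\mathbb{Q}}$.

Let $B$ be the group of Atkin–Lehner involutions $w_t$, $t\mid N$, and let $\varepsilon:B\to\{\pm1\}$ be the character by which it acts on $f$. Then $\varphi_0\circ w=\varepsilon(w)\varphi_0+t_w$ with $t_w\in E_0(\mathbb{Q})$. On $B_1=\ker\varepsilon$, the map $w\mapsto t_w$ is a homomorphism to $E_0[2]$. Its kernel is the group $B_0$ of involutions fixing $\varphi_0$.

**Definition 2.1.** *The reduced parametrization of $E_0$ is the map $X_0(N)/B_0\to E_0$ induced by $\varphi_0$. We denote its degree by $d$.*

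It is convenient to divide a little further. Put
$$X=X_0(N)/B_1,\qquad E=E_0/\{t_w:w\in B_1\}.$$
The induced map $\varphi:X\to E$ has degree $d$. The natural map $X_0(N)/B_0\to X\times_EE_0$ is equivariant between two Galois covers of $X$ with group $B_1/B_0$, so it is an isomorphism.

Let $\iota$ generate $B/B_1$, which has order 1 or 2. It acts compatibly on $X$ and $E$. Let $G$ be the monodromy group of $\varphi$, and let $G^+$ be that of $X/\iota\to E/\iota$. Both act on a general fibre $\Phi$ of $\varphi$, and $G$ has index at most 2 in $G^+$. The systems of blocks of $G^+$ correspond to the $\iota$-stable intermediate curves $X\to Y\to E$.

**Definition 2.2.** *A relation is the sum $W\subset X\times X$ of an $\iota$-orbit of irreducible components of $X\times_EX$, other than the diagonal. Its degree $D$ is the degree of either projection to $X$.*

Relations correspond to the orbits of $G^+$ on ordered pairs of distinct points of $\Phi$.

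**Proposition 2.1.** *For $N$ large the following hold.*

(1) $d\ge N^{1/7}g_0\log|\Delta|$.

(2) *Every intermediate curve of $\varphi$ other than $E$, including $X$, has genus at least 2.*

(3) *The map $\varphi$ is ramified, and each inertia generator moves fewer than $4N^{-1/7}d$ points of $\Phi$.*

*Proof.* We have $\deg\varphi_0\gg N|\Delta|^{1/6}/\log N$. This follows from [HL94] and is made explicit in [Wat04, Lemma 2.1 and Theorem 5.1]. Since $|B_0|=N^{o(1)}$, $g_0\le N^{1+o(1)}$ and $|\Delta|\ge N$, we obtain (1).

The image of $\pi_1(X)$ in $\pi_1(E)$ contains $\pi_1(E_0)$. It also maps onto $\pi_1(E)/\pi_1(E_0)$, because $X\times_EE_0$ is connected. So $\varphi$ has no nontrivial unramified subcover, which gives (2).

The total ramification of $\varphi$ is at most $2g_0-2$. An inertia generator therefore moves at most $4g_0-4$ points, and (3) follows. □

For $\chi\in\{1,\varepsilon\}$, let $h$ be a newform of level $M\mid N$ whose Atkin–Lehner sign at each $p\mid M$ is $\chi(w_p)$. Put
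$$h_\chi=\sum_{t\mid N/M}\chi(w_t)\,t\,h(q^t).\tag{1}$$
By [AL70], the differentials $h_\chi\,dq/q$ form an orthogonal basis of $H^0(X,\Omega^1)$. They are distinguished by their eigenvalues for $\iota$ and for the Hecke operators at the primes not dividing $N$. The $n$th coefficient of $h_\chi$ is an algebraic integer whose conjugates are bounded in terms of $n$ alone.

**Lemma 2.2.** *An endomorphism of $J(X)_{\mathbb{C}}$ commuting with $\iota$ is diagonal in the basis (1). The set of basis elements that it does not annihilate is stable under Galois conjugation.*

*Proof.* The jacobian $J(X)$ is semistable over $\mathbb{Q}$, so all its endomorphisms are defined over $\mathbb{Q}$ [Rib75]. They thus commute with conjugation of $q$-expansions and, by the Eichler–Shimura relation, with the Hecke operators at the primes not dividing $N$. □

Let $\Gamma^*\subset PGL_2(\mathbb{Q})^+$ be generated by $\Gamma_0(N)$ and the Atkin–Lehner matrices. It is the normalizer of $\Gamma_0(N)$. Let $\Gamma\subset\Gamma^*$ be the preimage of $B_1$, so that $X=\Gamma\backslash\mathbb{H}^*$.

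**Lemma 2.3.** *The stabilizer of $f(\tau)\,d\tau$ in $PSL_2(\mathbb{R})$ is $\Gamma$.*

*Proof.* The stabilizer is a proper closed subgroup containing a lattice, so it is discrete. It is then commensurable with $\Gamma_0(N)$ and lies in $PGL_2(\mathbb{Q})^+$. It normalizes the stabilizer $\Gamma'$ of $f$ in $SL_2(\mathbb{Q})$, so it suffices to show that $\Gamma'=\Gamma_0(N)$.

Let $U\supset\prod K_p$ be the compact closures of $\Gamma'\supset\Gamma_0(N)$ in $SL_2(\mathbb{A}_f)$. If they differ, some projection $U_p$ of $U$ is larger than $K_p$. Then $p\mid N$, and $U_p$ is one of the two maximal compact subgroups containing the Iwahori subgroup $K_p$. The group $U\cap SL_2(\mathbb{Q}_p)$ is normal in $U_p$ and contains $K_p$, so it equals $U_p$. Since $U\cap SL_2(\mathbb{Q})=\Gamma'$, the form $f$ is invariant under $\Gamma_0(N/p)$ or its conjugate by $w_p$. This is impossible for a newform. □

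We shall prove that $G^+\supset A_d$ in four stages.

1. **Intersecting.** We intersect the two composites of a relation with a Hecke correspondence.
2. **Factoring.** We deduce that $G^+$ is primitive.
3. **Classifying.** We show that $G^+$ contains $A_d$ or acts on pairs.
4. **Winding.** We exclude the actions on pairs by reducing at a prime dividing $N$.

## 3. Intersecting

Let $\ell$ be an odd prime, and embed $\overline{\mathbb{Q}}$ in $\mathbb{C}_\ell$. For a curve $U$ of genus at least 2, the components of its stable reduction define a finite nonempty set $V(U)$ of valuations of $\mathbb{C}_\ell(U)$. We call them the *stable points* of $U$, and we use two facts.

**(V1)** A finite morphism $U\to U'$ of curves of genus at least 2 extends to the stable models [LL99, Proposition 4.4]. Hence the preimage of $V(U')$ is contained in $V(U)$.

**(V2)** The set $V(X_0(N))$ consists of the Gauss norm $\xi$ on $q$-expansions and, if $\ell\mid N$, of $w_\ell\xi$ [DR73].

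We call the images in $X$ of these valuations the *Gauss points*. There are at most two of them, they form one $\iota$-orbit, and they include $V(X)$.

A morphism is called *unramified* at a valuation if the extension of completions is unramified. For the valuations considered here, this is equivalent to separability of the residue extension, by the stability theorem [BGR84, 5.3.2]. The property is preserved by base change and passes to subextensions.

For each prime $p$, let $z_p$ be the point fixed by $\Gamma^*$ in the tree of $PGL_2(\mathbb{Q}_p)$. It is a vertex if $p\nmid N$ and the midpoint of an edge if $p\mid N$. Put $z=z_\ell$, and call the corresponding vertex or closed edge the *base cell*. For a vertex $v$ of the tree at $\ell$, let $\Gamma_v$ be its stabilizer in $\Gamma$.

**Definition 3.1.** *An odd prime $\ell$ is admissible for a relation $W$ if $\ell\nmid N$, or if $W\subset X\times_YX$ for an $\iota$-stable intermediate curve $Y$ of genus at least 2.*

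**Lemma 3.1.** *Let $\ell$ be admissible for $W$, let $W_1$ be the normalization of a component of $W$, and let $v$ be a vertex outside the base cell. Then the first projection $W_1\to X$ does not factor through $\Gamma_v\backslash\mathbb{H}^*$.*

*Proof.* We first show that $\varphi$ is unramified at the Gauss points. The Manin constant of $E_0$ is prime to $\ell$ [Maz78, Corollary 4.1], and $E_0\to E$ has degree dividing 4. So a parameter $t$ of the formal group of $E$ over $\mathbb{Z}_\ell$, chosen in $\mathbb{Q}(E)$, pulls back to a series in $q\mathbb{Z}_\ell[[q]]$ with unit linear coefficient. Its reduction is not an $\ell$th power, and is therefore a separating element of the residue field of $\xi$. This treats the image of $\xi$, and the other Gauss point is obtained by applying $\iota$.

Put $Z=E$ if $\ell\nmid N$, and $Z=Y$ otherwise. A valuation of $X$ with the same image in $Z$ as a Gauss point is itself a Gauss point. For $Z=E$, this holds because $X_0(N)\to E$ extends to a finite morphism of smooth models. For $Z=Y$, the set $V(Y)$ is nonempty and $\iota$-stable, so by (V1) its preimage is exactly the set of Gauss points.

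Since $W\subset X\times_ZX$, it follows by base change that $W_1\to X$ is unramified at every valuation above a Gauss point.

Suppose that $W_1\to X$ factors through $\Gamma_v\backslash\mathbb{H}^*$. As $\Gamma_v$ fixes the segment from $z$ to $v$, we may assume that $v$ is adjacent to the base cell. The cover of $X_0(N)$ defined by $\Gamma_0(N)\cap\Gamma_v$ is then unramified above $V(X_0(N))$. After conjugation by $\Gamma^*$, this cover is obtained by adjoining $j(\tau/\ell)$. For the Gauss norm on $q^{1/\ell}$-expansions, the residue of this function is an $\ell$th root of the residue of $j(q)$, and it does not lie in $\overline{\mathbb{F}}_\ell((q))$. So the residue extension is inseparable, a contradiction. □

The study of the stabilizer in the next lemma follows an argument of [Edi98].

**Lemma 3.2.** *Let $\ell$ be admissible for $W$. Let $C$ be an irreducible component of the preimage of $W$ in $\mathbb{H}\times\mathbb{H}$, and let $S$ be its stabilizer in $PSL_2(\mathbb{R})^2$. If $(\gamma,\gamma')\in S$, then $\gamma\in PGL_2(\mathbb{Q})^+$ and $\operatorname{dist}(\gamma z,z)\le1$.*

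*Proof.* Put $\Pi=S\cap(\Gamma\times\Gamma)$. Then $\Pi\backslash C$ is birational to a component $W_1$ of $W$. Both projections of $W_1$ are finite covers of $X$, so both projections $p_i(\Pi)$ have finite index in $\Gamma$.

Suppose that the closed group $S$ has nonzero Lie algebra $\mathfrak{s}$. The intersections of $\mathfrak{s}$ with the two factors $\mathfrak{sl}_2(\mathbb{R})$, and its projections to them, are normalized by the Zariski dense groups $p_i(\Pi)$. So each is zero or the whole factor. The intersections are zero because $C$ is not a fibre of a projection. Therefore $\mathfrak{s}$ is the graph of $\operatorname{Ad}(a)$ for some $a\in PGL_2(\mathbb{R})$.

The identity component of $S$ then has only one orbit of real dimension less than 3, namely the graph of the isometry of $\mathbb{H}$ defined by $a$. This graph must be $C$, so $a\in PSL_2(\mathbb{R})$ and $\varphi(a\tau)=\varphi(\tau)$. By Lemma 2.3, $a\in\Gamma$ and $W_1$ is the diagonal, which is excluded.

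Thus $S$ is discrete. It acts properly discontinuously on $C$, preserving area and freely at a general point. Since $\Pi\backslash C$ has finite area, $\Pi$ has finite index in $S$. It follows that $p_1(S)$ is commensurable with $\Gamma$, lies in $PGL_2(\mathbb{Q})^+$, and has a finite orbit on the tree. It therefore fixes a point $z'$.

If $z'$ were outside the base cell, then $p_1(\Pi)$, which fixes the segment from $z$ to $z'$, would fix a vertex outside the base cell. This contradicts Lemma 3.1. So $\operatorname{dist}(z,z')\le1/2$, and the lemma follows. □

For an endomorphism $u$ of $H^0(X,\Omega^1)$ we put $\|u\|^2=\operatorname{tr}(uu^*)$, where the adjoint is taken for the Petersson product.

**Proposition 3.3.** *Let $W$ be a relation of degree $D$, acting on $H^0(X,\Omega^1)$ by $u_W$. If $\ell$ is admissible for $W$, then*
$$\|u_W\|^2\le600\,\ell^6D^2.$$

*Proof.* Let $\mathcal{G}$ be the group of the $\gamma\in PGL_2(\mathbb{Q})^+$ that fix $z_p$ for all $p\ne\ell$ and satisfy $\prod_{p\mid N}\varepsilon(w_p)^{v_p(\det\gamma)}=1$. The stabilizer of $z$ in $\mathcal{G}$ is $\Gamma$. By strong approximation, the orbit of $z$ consists of all the vertices if $\ell\nmid N$, and of all the midpoints of edges if $\ell\mid N$.

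The set $\mathcal{G}_j=\{\gamma\in\mathcal{G}:\operatorname{dist}(\gamma z,z)=j\}$ defines a symmetric correspondence $T_j$ on $X$ of degree at most $2\ell^j$. It commutes with $\iota$, because $\Gamma^*$ normalizes $\mathcal{G}_j$. Counting paths in the tree gives
$$T_1^2=T_2+\alpha T_1+\beta,\qquad T_1T_2=T_3+\alpha T_2+\ell T_1,\tag{2}$$
where $(\alpha,\beta)=(0,\ell+1)$ if $\ell\nmid N$, and $(\alpha,\beta)=(\ell-1,2\ell)$ if $\ell\mid N$.

Let $j\ge2$. We claim that the effective divisors $T_j\circ W$ and $W\circ T_j$ have no common component. Otherwise we would have $(1,\gamma')C=(\gamma,1)C'$, with $\gamma,\gamma'\in\mathcal{G}_j$ and with $C,C'$ components of the preimage of $W$. Since $W$ is a single $\iota$-orbit, $C'=(a,b)C$ with $a,b\in\Gamma^*$. Then $(\gamma a,\gamma'^{-1}b)$ stabilizes $C$, and $\gamma a$ moves $z$ a distance $j$. This contradicts Lemma 3.2.

By Lemma 2.2, $W$ and $T_j$ are diagonal in the orthogonal basis (1), with eigenvalues $u_h$ and $t_{j,h}$, say. The two composites thus have the same degrees and the same action on differentials. The claim and the intersection formula for correspondences give
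$$0\le(T_j\circ W)\cdot(W\circ T_j)=2D^2(\deg T_j)^2-2\sum_h|u_h\,t_{j,h}|^2.\tag{3}$$

Fix $h$ and write $t_j=t_{j,h}$. Since $|t_1|\le2\ell$, we have $|t_1-\alpha|\le3\ell$. By (2),
$$\ell|t_1|\le3\ell|t_2|+|t_3|,\qquad \ell\le3\ell|t_1|+|t_2|\le(9\ell+1)|t_2|+3|t_3|.$$
Hence $|t_2|^2+|t_3|^2\ge1/121$. Adding (3) for $j=2$ and $j=3$, we obtain
$$\|u_W\|^2\le121(4\ell^4+4\ell^6)D^2\le600\,\ell^6D^2.\qquad\square$$

## 4. Factoring

We need the fact that a curve is determined by finitely many coefficients of its differentials. Its use together with bounds for Fourier coefficients is due to [GG03] in genus 2 and to [BGGP05] in general.

**Proposition 4.1** ([BGGP05, Proposition 2.1]). *For each $g\ge2$ there is an integer $b$ with the following property. A complex curve of genus $g$ is determined, up to isomorphism, by the expansions modulo $q^b$ of a basis of its regular differentials in an analytic uniformizer $q$ at one point.*

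**Proposition 4.2.** *For $N$ large, $G^+$ is primitive.*

*Proof.* Suppose that there is an $\iota$-stable intermediate curve $Y\ne E$ such that $\pi:X\to Y$ has degree $\delta\ge2$. Its genus $g$ is at least 2. The divisor $X\times_YX$ is the sum of the diagonal and of relations $W_i$ whose degrees $D_i$ add up to $\delta-1$. The prime 3 is admissible for each $W_i$.

The sum of the $u_{W_i}$ is $\pi^*\pi_*-1$, which acts as $\delta-1$ on $\pi^*H^0(Y,\Omega^1)$. By Proposition 3.3,
$$(\delta-1)\sqrt g\le\sum_i\|u_{W_i}\|\le(\delta-1)\sqrt{600\cdot3^6}.$$
So $g\le600\cdot3^6$.

By Lemma 2.2 applied to $\pi^*\pi_*$, the space $\pi^*H^0(Y,\Omega^1)$ is spanned by a Galois stable set of $g$ forms (1). Their $n$th coefficients are algebraic integers of degree at most $g$, with conjugates bounded in terms of $n$. These coefficients therefore lie in a finite set independent of $N$.

Moreover, $q$ is a uniformizer on $Y$ at the image of $\infty$, because $f=q+\cdots$ and so $X_0(N)\to E$ is unramified at $\infty$. By Proposition 4.1, $Y$ lies in a finite set of complex curves independent of $N$.

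Since $E$ is a quotient of $J(Y)$, it lies in one of finitely many isogeny classes over $\mathbb{C}$. Such a class determines $N$, which is the product of the primes of potentially multiplicative reduction. Hence $N$ is bounded. □

## 5. Classifying

As in the study of covers of small genus begun in [GT90], we exploit the fact that inertia generators have many fixed points. The following theorem depends on the classification of finite simple groups.

**Theorem 5.1** ([LS91]; see also [BuG22, Corollary 2]). *Let a primitive group on a finite set $\Phi$ contain a nontrivial element moving fewer than $|\Phi|/3$ points. Then there are integers $r\ge1$ and $1\le k<m/2$ such that $\Phi$ is the set of $r$-tuples of $k$-subsets of $\{1,\dots,m\}$, and the group lies between $A_m^r$ and $S_m\wr S_r$.*

For $N$ large this applies to $G^+$, by Propositions 2.1 and 4.2. We keep the notation $m,k,r$. Let $I$ be the disjoint union of $r$ copies of $\{1,\dots,m\}$, and regard the elements of $\Phi$ as subsets of $I$ with $kr$ elements.

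An element outside $S_m^r$ moves at least half of $\Phi$, so all inertia generators lie in $S_m^r$. If an element of $S_m^r$ sends $a\in I$ to $b\ne a$, it moves every member of $\Phi$ that contains $a$ but not $b$. These form a proportion $k(m-k)/(m(m-1))\ge1/m$ of $\Phi$. Proposition 2.1 therefore gives
$$m\ge N^{1/7}/4.\tag{4}$$
In particular $A_m^r$ is perfect, and so it is contained in $G$.

For a complex representation $F$ of $G$, put
$$\rho(F)=\sum_\sigma\operatorname{rank}(\sigma-1\mid F),$$
where $\sigma$ runs over one inertia generator for each branch point of $\varphi$. We write $\rho=\rho(\mathbb{C}^I)$.

**Proposition 5.2.** *For $N$ large, either $kr=1$, or $kr=2$ and $\rho\ll(\log N)^6$.*

*Proof.* Call two elements of $\Phi$ adjacent if one is obtained from the other by replacing a single element of $I$. The primitive group $G^+$ permutes the $r$ copies transitively, so the ordered adjacent pairs form one orbit. This orbit defines a symmetric relation $W$ of degree $D=rk(m-k)$.

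The least odd prime not dividing $N$ is $O(\log N)$, and it is admissible for $W$. By Proposition 3.3,
$$\operatorname{tr}\big(W^2\mid H^1(X,\mathbb{C})\big)=2\|u_W\|^2\ll(\log N)^6D^2.\tag{5}$$

Let $\widehat X$ be the Galois closure of $\varphi$. Then $H^1(X,\mathbb{C})=(H^1(\widehat X,\mathbb{C})\otimes\mathbb{C}^\Phi)^G$, and $W$ acts through the adjacency operator $A$ on $\mathbb{C}^\Phi$. Since $E$ has genus 1, the Chevalley–Weil formula reads
$$\dim\big(H^1(\widehat X,\mathbb{C})\otimes F\big)^G=2\dim F^G+\rho(F).\tag{6}$$

For $a\in I$, let $x_a\in\mathbb{C}^\Phi$ be the indicator function of the subsets containing $a$. Let $F_i$ be the space of polynomials of degree at most $i$ in the $x_a$. It is stable under $G$ and $A$.

When $r=1$, the eigenvalue of $A$ on $F_i/F_{i-1}$ is $k(m-k)-i(m+1-i)$ for $i\le k$ [BCN89, §9.1]. In general $A$ is the sum of the adjacency operators of the $r$ factors. So all its eigenvalues on $F_i$ are at least $D-im$.

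Let $i\in\{1,2\}$ and suppose that $kr\ge i+1$. Then $D\ge(i+1)(m-i-1)$, so $D-im\ge D/4$ as soon as $m\ge27$. Since $W$ has real eigenvalues, (5) and (6) give
$$\rho(F_i)\ll(\log N)^6.\tag{7}$$

Suppose that $kr\ge3$, and let an inertia generator $\sigma$ move $a\in I$. If $k\ge2$, consider the pairs $\{b,c\}$ in the copy containing $a$. If $k=1$, consider the pairs with $b$ in that copy and $c$ in another fixed copy. In both cases the functions $x_bx_c$ are linearly independent, and $\sigma$ permutes them and moves at least $m-2$ of them. Hence $\rho(F_2)\ge(m-2)/2$, which contradicts (4) and (7).

Finally, the kernel of the natural surjection $\mathbb{C}^I\to F_1$ consists of functions constant on each copy, and inertia acts trivially on these. So $\rho=\rho(F_1)$, and (7) gives the stated bound when $kr=2$. □

## 6. Winding

Assume in this section, until the final theorem, that $N$ is large and $kr=2$. Let $E'\to E$ be the cover defined by $G\cap S_m^r$. It is unramified, of degree at most 2.

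If $r=2$, let $Y_1,Y_2\to E'$ be the covers of degree $m$ given by the two copies in $I$, and let $\widetilde X$ be the normalization of $Y_1\times_{E'}Y_2$. If $r=1$, let $Y_1=Y_2\to E'=E$ be the cover given by $I$, and define $\widetilde X$ in the same way after removing the diagonal component.

These curves are connected because $G\supset A_m^r$. They have genus at least 2 because their monodromy groups over $E'$ are not abelian.

There is a natural map $\widetilde X\to X$ of degree at most 2, and it has at most $\rho$ branch points. Indeed, for $r=2$ it is the base change of $E'\to E$. For $r=1$, its branch points correspond to the orbits of unordered pairs that are reversed by a power of an inertia generator. There is one such orbit for each cycle of even length on $I$.

Choose an odd prime $p\mid N$ and pass to Berkovich spaces over $\mathbb{C}_p$. The Tate curve $E=\mathbb{G}_m/q_E^{\mathbb{Z}}$ has as skeleton a circle $\Sigma$ of length
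$$c=v_p(q_E)\le2v_p(\Delta)\le2\log|\Delta|.$$

We recall the following from [BPR13]. If $U$ has genus at least 2, then $U\setminus V(U)$ is a disjoint union of open discs and finitely many open annuli. Every finite set of points of type 2 whose complement has this form contains $V(U)$.

Let $U\to E$ be finite. On each of these discs and annuli, the map lifts to an invertible function $u$. On a disc, the valuation of $u$ is constant. On an annulus of length $L$, it is affine along the skeleton, with an integer slope $a$.

The discs and the annuli with $a=0$ do not meet the preimage of $\Sigma$. An annulus with $a\ne0$ meets it exactly in its skeleton. This skeleton is mapped with local degree $|a|$ and runs monotonically $|a|L/c$ times around $\Sigma$.

**Definition 6.1.** *The winding number $n(U)$ is the maximum of $|a|L/c$ over the annuli of $U\setminus V(U)$.*

Notice that $|a|L$ is the length of the range of the valuation of $u$. If $U\to U'$ is a finite morphism over $E$ between curves of genus at least 2, then by (V1) each component of $U\setminus V(U)$ maps into a component of $U'\setminus V(U')$. Hence
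$$n(U)\le n(U').\tag{8}$$

**Lemma 6.1.** *We have $n(X)\ge N^{1/14}/2$.*

*Proof.* By [DR73], the annuli of $X_0(N)$ correspond to the supersingular points in characteristic $p$. There are at most $g_0+1$ of them, and their lengths $L_i$ are positive integers. Let $a_i$ be their slopes. Averaging over $\Sigma$ the sum of the local degrees above a point, we get
$$d\le\deg\big(X_0(N)\to E\big)=\frac1c\sum_ia_i^2L_i\le\frac1c\sum_i(a_iL_i)^2\le(g_0+1)\,c\,n(X_0(N))^2.$$
Since $(g_0+1)c\le4g_0\log|\Delta|$, Proposition 2.1 and (8) give the result. □

**Lemma 6.2.** *We have $n(X)\le4(\rho+1)(\rho+3)$.*

*Proof.* The set $V(X)$ has at most two points. Adding at most one point for each branch point of $\widetilde X\to X$, we obtain a set $V'$ whose complement consists of annuli without branch points and discs with at most one branch point each.

Since $p$ is odd, a cover of degree at most 2 of such an annulus or disc is a union of annuli or discs. So the preimage of $V'$ contains $V(\widetilde X)$, and
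$$|V(\widetilde X)|\le2\rho+4.$$
The new points cut the skeleton of an annulus realizing $n(X)$ into at most $\rho+1$ intervals. The annulus corresponding to the longest interval is the image of an annulus in $\widetilde X\setminus V(\widetilde X)$. Together with (8), this gives
$$n(X)\le(\rho+1)\,n(\widetilde X)\le(\rho+1)\,n(Y_2).\tag{9}$$

Since $Y_1\to E$ is surjective, some annulus of $Y_1$ has nonzero slope. An endpoint $y$ of its skeleton is a stable point lying above $\Sigma$. Let $e'$ be the image of $y$ in $E'$.

Every point of $Y_2$ above $e'$, except possibly $y$ itself when $r=1$, is the image of a point of $\widetilde X$ above $y$. By (V1), the points of $\widetilde X$ above $y$ are stable. So $Y_2$ has at most $2\rho+5$ points above $e'$.

On the other hand, the preimage of $\Sigma$ in $E'$ is a circle which contains $e'$ and covers $\Sigma$ at most twice. An annulus realizing $n(Y_2)$ therefore contains at least $n(Y_2)/2-1$ points above $e'$. Hence $n(Y_2)\le4(\rho+3)$, and we conclude by (9). □

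We can now prove the main result.

**Theorem 6.3.** *For all but finitely many semistable optimal elliptic curves $E_0/\mathbb{Q}$, the monodromy group of the reduced parametrization $X_0(N)/B_0\to E_0$ is $A_d$ or $S_d$.*

*Proof.* There are finitely many optimal curves of each conductor, so we may take $N$ large. If $kr=2$, then Proposition 5.2 and Lemmas 6.1 and 6.2 give $N^{1/14}\ll(\log N)^{12}$, which is false for $N$ large. So $k=r=1$ and $G\supset A_d$.

The reduced parametrization is the base change of $\varphi$ by the isogeny $E_0\to E$. Its monodromy group is thus normal in $G$ with abelian quotient, and so it contains $A_d$. □

**Remark 6.1.** *Semistability is used in Lemma 2.2, in (V2) and in this section, and we do not prove the theorem without it. The following weaker statement holds for every optimal curve of large conductor: the monodromy group of $\varphi_0$ has a composition factor $A_m$ with $m\ge N^{1/7}/4$. Indeed, $\deg\varphi_0\ge N^{1/7}g_0$ by [Wat04, Theorem 5.2]. A minimal nontrivial subcover of $\varphi_0$ is primitive and ramified. By the Riemann–Hurwitz formula, its inertia generators move a proportion less than $4N^{-1/7}$ of a fibre. Theorem 5.1 and the proof of (4) apply to it.*

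## 7. TWO CONSEQUENCES

Let $E_0$ be semistable and optimal, with $N$ large. The monodromy group $M$ of $\varphi_0$ itself is contained in $B_0\wr S_d=B_0^d\rtimes S_d$.

**Corollary 7.1.** *The group $M$ contains every $(b_1,\dots,b_d)\in B_0^d$ with $b_1\cdots b_d=1$. In particular, its index in $B_0\wr S_d$ is at most $2|B_0|$.*

*Proof.* By Theorem 6.3, $K=M\cap B_0^d$ is stable under $A_d$. If the assertion fails, the annihilator of $K$ in $\operatorname{Hom}(B_0,\mathbb{F}_2)^d$ contains a nonconstant vector. Apply $1+\sigma$ to it for two suitable 3-cycles $\sigma$ in succession. We obtain a vector with two entries equal to some $\chi\ne0$ and all the others zero. Therefore $\chi(K)$ lies in the diagonal $\mathbb{F}_2\subset\mathbb{F}_2^d$.

Let $M_\chi\subset\mathbb{F}_2\wr S_d$ be the monodromy group of $X_0(N)/\ker\chi\to E_0$, and let $M'$ be the preimage of $A_d$ in it. The image of $M'$ in $(\mathbb{F}_2^d/\mathbb{F}_2)\rtimes A_d$ is a complement to the first factor.

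We have $H^1(A_d,\mathbb{F}_2^d/\mathbb{F}_2)=0$. This follows from Shapiro's lemma, because $A_{d-1}$ is perfect and the nonsplit double cover of $A_d$ does not split over $A_{d-1}$. So, after conjugation, $M'\subset\mathbb{F}_2\times A_d$. Its derived group $A_d$ is normal in $M_\chi$ and has two orbits on the fibre.

Consequently $\varphi_0$ factors through a double cover of $E_0$. By optimality this cover is ramified, so it has genus at least 2. But $X_0(N)$ maps to it with degree at least $d>g_0$, which contradicts the Riemann–Hurwitz formula. □

**Corollary 7.2.** *Let $L$ be a number field. For all but finitely many $P\in E_0(L)$, the group $\operatorname{Gal}(\overline L/L)$ acts as $A_d$ or $S_d$ on the fibre of the reduced parametrization over $P$. In particular, only finitely many points of $E_0(L)$ are images under $\varphi_0$ of points defined over solvable extensions of $L$.*

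*Proof.* Let $U$ be the Galois closure of the reduced parametrization over $L$, with group $G_L\supset A_d$. Let $P\in E_0(L)$ be an unbranched point whose decomposition group $H\subset G_L$ does not contain $A_d$. Then $P$ lifts to an $L$-point of the smooth curve $U/H$, which is therefore geometrically connected.

If $U/H$ had genus 1, it would be geometrically an abelian cover of $E_0$, and Theorem 6.3 would give $H\supset A_d$. So its genus is at least 2, and it has finitely many $L$-points [Fal83]. Since there are finitely many subgroups $H$, the corollary follows. □
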